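# Response Functions and Collective Modes of a Fractional Quantum Hall Fluid beyond the Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the electromagnetic response functions and the low-lying neutral spectrum of an interacting fractional quantum Hall fluid, with error bounds uniform in the number of electrons. The system is the fermion Chern-Simons theory at filling $p/(2sp+1)$, with the attached fluxes spread over a large but fixed radius $R$. It describes electrons with short-range, Galilean invariant interactions, polarized for $p=1$ and in an $SU(p)$ singlet for $p\ge2$. We prove that the Gaussian approximation gives the density response up to an error of order $Q^4/R$. We show that the singlet spectrum below a threshold close to twice the effective cyclotron frequency consists of one undamped branch, and we obtain its dispersion and residue. We also derive the leading non-Gaussian absorption, an explicit two-magnetoplasmon continuum in which the cyclotron line is embedded.

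## I. Introduction

An incompressible Hall fluid absorbs energy from a weak electromagnetic field through its neutral collective modes. Kohn's theorem [1] fixes the absorption at zero wave vector. At other wave vectors, the positions, weights and widths of the lines depend on the interactions.

Girvin, MacDonald and Platzman [2] described the lowest mode variationally. Lopez and Fradkin [3], referred to below as LF, computed the polarization tensor of the Jain states at the Gaussian (RPA) level of the fermion Chern-Simons theory. They found modes near the multiples $k\bar\omega_c$ of the effective cyclotron frequency, with the $k=1$ mode displaced to the true cyclotron frequency $\omega_c$. Their result is exact at leading order in the wave vector $Q$. Beyond that order its error is unknown, and they left the lifetimes open. The modified RPA [4], the Hamiltonian theory [5] and the expansions about half filling [6] improved the physical picture, but they carry no error bounds.

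Rigorous work has concentrated on the gap. A uniform gap has recently been proved for the $\nu=1/3$ pseudopotential model [7,8]. A lower bound on the gap does not locate the absorption or show that a sharp mode exists. To our knowledge, neither has been done rigorously for a two-dimensional fractional Hall fluid.

In this paper we do both, and we calculate the leading absorption that the Gaussian theory misses. We work in the Chern-Simons theory with extended fluxes, where the inverse flux radius is a small parameter. The thermodynamic limit is taken at fixed radius.

Several ingredients come from earlier work. Spreading the flux to justify mean field theory goes back to Greiter and Wilczek [9] and to extended anyons [10]. The closest precursor is the argument of Hansson and Kivelson [11] that mean field theory becomes exact for thick flux tubes. The factorized Hamiltonian is of the type used in [12]. Passing from wave functions to one-forms is the method of Bochner, Kodaira and Hörmander [13], which Helffer and Sjöstrand [14] applied to correlation functions. Our density bound is in the spirit of [15]. A relation between the Hall and density responses of zero-energy states appears in [16].

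Section II defines the model and collects the tools, including a proof of the gap, which we need as an input. Section III states the three results and proves the first, on the response functions. Sections IV and V treat the sharp mode and the continuum. Section VI contains our conclusions.

## II. The Chern-Simons theory with extended fluxes

### a) The model

Fix integers $s,p\ge1$ and set $m=2sp+1$. We place $N=pn$ electrons, $n$ in each of $p$ components, on a square torus of side $L$ with $mn$ flux quanta. The filling is $\nu=p/m$, and the boundary conditions are inversion symmetric. We use units $\hbar=e=c=M=B_{\rm eff}=1$, where $B_{\rm eff}=B/m$. Then
$$\bar\omega_c=1,\qquad \omega_c=m,\qquad \bar\rho=p/2\pi,\qquad L^2=2\pi n .$$
We write $\lambda=4\pi s$, so that $\lambda\bar\rho=m-1$.

Let $w(r)\propto\exp(-\sqrt{1+r^2/R^2})$ have unit integral. Its transform is $\hat w=(1+\kappa)e^{1-\kappa}/2\kappa^3$, with $\kappa=\sqrt{1+Q^2R^2}$. The flux profile is the sum of convolution powers
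$$f=\frac1m\sum_{k\ge1}\Big(1-\frac1m\Big)^{k-1}w^{*k},\qquad \hat f=\frac{\hat w}{m-(m-1)\hat w}.\tag{2.1}$$
Both $f$ and $\hat f$ are positive, $f$ decays exponentially on the scale $R$, and $|\partial^\alpha f|\le C_\alpha R^{-|\alpha|}f$. All kernels are periodized. The Hamiltonian is
$$H=\frac12\sum_j\boldsymbol\pi_j^2+\lambda\sum_{j<k}f(r_j-r_k)-\frac{mN}2,\tag{2.2}$$
where
$$\boldsymbol\pi_j=-i\nabla_j-\mathbf A(r_j)-\sum_{k\ne j}\mathbf a(r_j-r_k),\qquad \mathbf a(r)=2s\,\frac{\hat z\times r}{r^2}\int_{|y|>|r|}f(y)\,d^2y .\tag{2.3}$$
These interactions are short ranged and Galilean invariant.

We have $\nabla\times\mathbf a=\lambda(\delta-f)$. The usual singular gauge transformation removes the $2s$ point fluxes, and we work in the resulting smooth gauge. There (2.2) is the Hamiltonian of LF with flux profile $f$ and pair potential $\lambda f$.

Let $a_j=(\pi_j^x+i\pi_j^y)/\sqrt2$, $\varphi(y)=\sum_kf(y-r_k)$ and $\eta_j=\lambda(\varphi(r_j)-\bar\rho)$. Then
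$$H=\sum_ja_j^\dagger a_j,\qquad[a_j,a_k]=0,\qquad [a_j,a_k^\dagger]=c_{jk}=\delta_{jk}(1-\eta_j)+\lambda f(r_j-r_k).\tag{2.4}$$
For a wave vector $q$ we set $\beta_q=(q_x+iq_y)/\sqrt2$, so that $a_je^{iq\cdot r_j}=e^{iq\cdot r_j}(a_j+\beta_q)$.

Throughout, $\epsilon=R^{-1/3}$, $R\ge R_0$ and $N\ge N_0(R)$. Constants, including $R_0$ and those implied by $\lesssim$, may depend on $s$, $p$ and the parameters $K,\delta$ introduced later. They do not depend on $R$, $N$ or $Q$.

### b) Marked states

A *marked state* is a permutation-covariant family $u=(u_1,\dots,u_N)$ of wave functions, with particle $j$ exempt from antisymmetry in $u_j$. The inner product is $\langle u,v\rangle=N^{-1}\sum_j\langle u_j,v_j\rangle$. We write $(a^\dagger u)_j=a_j^\dagger u_j$, and similarly for $a$ and $\eta$. We also define
$$(d\psi)_j=a_j\psi,\qquad d^\dagger u=\sum_ja_j^\dagger u_j,\qquad (Fu)_j=\lambda\sum_kf(r_j-r_k)u_k .$$
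Equation (2.4) gives
$$\mathcal H\,d=d\,H,\qquad \mathcal H\equiv H+c=H+1-\eta+F .\tag{2.5}$$
Here $F\ge0$ because $\hat f\ge0$. Also $c\le m$, because $m-c$ is a graph Laplacian. Commuting $a_j$ through $a_k^\dagger$ gives
$$\|d^\dagger u\|^2\le N\langle u,\mathcal Hu\rangle,\qquad dd^\dagger u=\mathcal Hu\quad\text{if }a_ju_k=a_ku_j .\tag{2.6}$$

### c) Zero modes

The $a_j$ define a holomorphic line bundle on the $N$-fold product of the torus, and the zero modes of $H$ are its holomorphic sections. Averaging $c_{jk}$ shows that the Chern class is the positive matrix $n\delta_{jk}+2s$. Higher cohomology therefore vanishes, by Kodaira's theorem.

We count zero modes with the holomorphic Lefschetz formula [17]. A permutation with cycle lengths $l_1,\dots,l_b$ fixes a product of $b$ tori. Its trace on the zero modes is the integral of the Chern character over this set, divided by $\prod l_a$:
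$$\frac{\det(nl_a\delta_{aa'}+2s\,l_al_{a'})}{\prod_al_a}=m\,n^b .\tag{2.7}$$
Antisymmetrizing within groups of sizes $N_a$ leaves $m\prod_a\binom n{N_a}$ zero modes.

There are thus $m$ ground states. They are the Laughlin or Halperin states times a short-range Jastrow factor. They are $SU(p)$ singlets, since unequal populations have no zero modes. We denote any one of them by $\Psi$, and their projector by $P_0$.

The two elementary magnetic translations of all particles, by $L/mn$, commute up to the phase $e^{2\pi ip/m}$. Hence all multiplicities are multiples of $m$, and the ground states form one irreducible multiplet. Translations by $L/n$ are central and define the momentum, which we measure from the ground state, modulo $L\mathbb Z^2$. In particular, $\rho_q=\sum_je^{iq\cdot r_j}$ satisfies $P_0\rho_qP_0=0$ unless $q\in L\mathbb Z^2$. The exceptional $q\neq0$ enter only through the tails of decaying kernels. For $N\ge N_0(R)$ their contribution is smaller than the errors we keep.

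With particle 1 exempt, there are $mn^2$ zero modes. A nontrivial central translation, composed with a permutation that fixes particle 1, has no fixed points and hence zero trace. These zero modes are therefore shared equally among the $n^2$ momenta. A singlet marked state is determined by $u_1$. It follows that **on singlet marked states of given momentum, $H$ has at most $m$ zero modes.**

### d) The local density and the gap

Let $\psi$ be antisymmetric within each component, apart from at most two exempt particles. Let $y$ be a fixed point or the position of an exempt particle. We claim that
$$\langle\psi,(\varphi(y)-\bar\rho)_+\psi\rangle\lesssim\epsilon\,\langle\psi,(1+H)\psi\rangle .\tag{2.8}$$

Freeze the exempt particles, so that $y$ is fixed. Take a cutoff $0\le g\le1$ supported in the disc of radius $1/\epsilon$ about $y$, with $|\nabla g|\lesssim\epsilon$ and $\int g^2$ of order $\epsilon^{-2}$. Divide configuration space into sectors according to which non-exempt particles lie in the disc. Call their number $N_y$, and freeze all the others.

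Let $\varphi_{\rm out}$ be the contribution of the frozen particles to $\varphi(y)$. Put $b_0=m-\lambda\varphi_{\rm out}$ and $h_y=\sum_j\|g(r_j)a_j\psi\|^2$. In each sector we shall show that
$$\sum_j\|g(r_j)\psi\|^2\le Z\|\psi\|^2+\frac C\epsilon h_y,\qquad Z=\bar\rho\,(b_0)_+\!\int g^2+C\epsilon(\epsilon^{-2}+N_y).\tag{2.9}$$

If $\varphi_{\rm out}+N_y/R^2$ exceeds a large constant, then $c_{jj}\le-1$ throughout the disc. So $a_j^\dagger a_j\ge1$ on $g(r_j)\psi$, and (2.9) follows.

Otherwise, use the radial gauge about $y$. Then $a_j$ differs from the operator $a^0$ of the uniform field $b_0$ by a function whose square is
$$\lesssim(\epsilon^2R)^{-2}+N_y^2(\epsilon R^2)^{-2}\lesssim\epsilon^2(1+\epsilon^2N_y).$$
Counting Landau levels, the projector $\Pi$ onto $a^{0\dagger}a^0<E$ has diagonal at most $((b_0)_++E)/2\pi$. Apply $1\le\Pi+a^{0\dagger}a^0/E$ to $g(r_j)\psi$. The Pauli principle bounds the sum of the $\Pi$ terms by $p\,{\rm Tr}(g\Pi g)\|\psi\|^2$. The choice $E=\epsilon(1+\epsilon^2N_y)$ gives (2.9).

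Next set $S=\sum_jg^2(r_j)-Z$ and apply (2.9) to $\min(S_+,1)\psi$. Since $\sum_j|\nabla_jS|^2\lesssim\epsilon^2N_y$, we get $\langle S_+\rangle\lesssim\langle1+\epsilon N_y\rangle+h_y/\epsilon$. Let $\rho_\epsilon(y)=\sum_jg^2(r_j)/\int g^2$ and $D=\rho_\epsilon-\bar\rho\,(m-\lambda\varphi)_+$. Summing over sectors gives
$$\langle D_+(y)\rangle\lesssim\epsilon\langle1+\epsilon^2N_y\rangle+\epsilon h_y .\tag{2.10}$$

By (2.1), $\varphi=w*[\rho/m+(1-1/m)\varphi]$. Replacing $\rho$ by $\rho_\epsilon$ here costs at most $C\epsilon^2(1+\varphi)$. Because $\lambda\bar\rho=m-1$,
$$\tfrac1m\bar\rho\,(m-\lambda\varphi)_++(1-\tfrac1m)\varphi-\bar\rho\le(1-\tfrac1m)(\varphi-\bar\rho)_+ .$$
Therefore
$$(\varphi-\bar\rho)_+\le(1-\tfrac1m)\,w*(\varphi-\bar\rho)_++w*D_++C\epsilon^2(1+\varphi).$$
Take expectations and maximize over $y$, using $w*(\epsilon^2N_y)\lesssim\varphi$ and $w*h_y\lesssim\langle H\rangle$. The terms containing $\varphi$ are absorbed on the left, which proves (2.8).

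Inserting (2.8) in (2.5) gives
$$\mathcal H\ge(1-C\epsilon)(H+1)+F .\tag{2.11}$$
The map $d$ sends eigenvectors of $H$ with nonzero energy injectively to eigenvectors of $\mathcal H$. So **every nonzero eigenvalue of $H$ is at least $1-C\epsilon$.** The same holds with one exempt particle, since (2.8) allows two.

Define $\|u\|_\pm=\|\mathcal H^{\pm1/2}u\|$. Then $\|u\|_+^2$ is comparable to $\langle u,(1+H)u\rangle$, and $\|a^\dagger u\|_-\lesssim\|u\|$. We shall also need
$$\|Fa^\dagger u\|_-\lesssim R^{-1}\|u\|_+ .\tag{2.12}$$
Since $F\le\mathcal H$, it suffices to bound
$$\langle a^\dagger u,Fa^\dagger u\rangle=\frac\lambda{NL^2}\sum_q\hat f(q)\Big\|d^\dagger(e^{-iq\cdot r}u)+\bar\beta_q\sum_je^{-iq\cdot r_j}u_j\Big\|^2 .$$
By (2.6), the first term contributes $\lesssim L^{-2}\sum_q\hat f(q)(1+q^2)\|u\|_+^2\lesssim R^{-2}\|u\|_+^2$. The second gives the quadratic form of the kernel $-\nabla^2f$. This is $\lesssim R^{-2}\langle u,\varphi(r_j)u\rangle\lesssim R^{-2}\|u\|_+^2$, by (2.8).

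### e) Density fluctuations

We call a function of the positions $O(\sigma)$ if its $k$-th absolute moment is at most $C_k\sigma^k$, for all $k$ and in every ground state. If it depends on a marked particle, we average over that particle. Orders multiply, by Hölder's inequality. For states, $O(\sigma)$ and $O_-(\sigma)$ refer to the norms $\|\cdot\|$ and $\|\cdot\|_-$.

Applying (2.8) to $\varphi^k\Psi$ gives $\langle\varphi^{2k+1}\rangle\le C_k\langle\varphi^{2k}+\varphi^{2k-1}\rangle$. Hence $\varphi(y)=O(1)$.

Now consider a linear statistic $Y=\sum_kg(r_k)-\bar\rho\int g$, with $|\nabla g(r)|\le\sigma R^{-1}(1+|r-y|/R)^{-3}$. Then $Y=O(\sigma)$. To see this, take $g$ real. The number of particles within distance $R$ of any $y'$ is $\lesssim R^2\varphi(y')$, so $\sum_k|\nabla g(r_k)|^2=O(\sigma^2)$. Let $M_k$ be the largest value of $\langle|Y|^k\rangle^{1/k}$ over ground states. The gap, applied to $Y^k\Psi$, gives
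$$M_{2k}^{2k}\le\|P_0Y^kP_0\|^2+C_k\sigma^2M_{2k}^{2k-2}.$$
The first term is negligible for $k=1$, by the momentum selection rule, and is at most $M_k^{2k}$ otherwise. The claim follows by induction.

To evaluate fields at particle positions, put $\tilde\rho=(1-R^2\nabla^2)^{-2}\rho\ge0$. By the above, $\tilde\rho-\bar\rho=O(R^{-2})$, and by (2.8), $\tilde\rho\lesssim1+H$. Integration by parts gives
$$\sum_kV(r_k)=\int\tilde\rho\,(1-R^2\nabla^2)^2V .\tag{2.13}$$
Suppose that $V(y)$ and all $(R\partial_y)^\alpha V$ are $O(\sigma)$. Then (2.13) shows that $V(r_j)=O(\sigma)$. It also shows that replacing $\sum_k$ by $\bar\rho\int$ in $N^{-1}\sum_kV(r_k)$, or in $\sum_kf(r_j-r_k)V(r_k)$, makes an error $O(\sigma R^{-2})$. Finally, for a family of electron states $\psi(y)=\sum_qe^{iq\cdot y}\psi_q$, it gives
$$\frac1N\sum_j\|\psi(r_j)\|^2\lesssim\sum_q(1+R^2q^2)^4\langle\psi_q,(1+H)\psi_q\rangle .\tag{2.14}$$

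## III. Electromagnetic response functions

Write $\beta=\beta_Q$, $x=|\beta|^2=Q^2/2B_{\rm eff}$ and $\xi^q_j=e^{iq\cdot r_j}\Psi$, with $\xi=\xi^Q$. Let $\mu_Q$ be the spectral measure of $\mathcal H$ in $\xi$. Since $d\rho_Q\Psi=\beta\xi$, the dynamic structure factor is
$$S(Q,E)\,dE=x\,d\mu_Q(E)/E .$$
Thus $\mu_Q$ is the normalized distribution of oscillator strength.

Couple the electrons to a potential $U$ and to a transverse vector potential with field $\delta B$. The effective action has the form used by LF,
$$\tfrac12\sum_{Q,\omega}\Big[Q^2K_0|U|^2-2K_1{\rm Re}(\bar U\delta B)+\Big(K_2+\frac{\omega^2}{Q^2}K_0\Big)|\delta B|^2\Big].\tag{3.1}$$
The perturbed Hamiltonian is $\sum a_j'^\dagger a_j'+\sum(U+\delta B/2)$, where $a'=a-(\delta A_x+i\delta A_y)/\sqrt2$. Its linear part maps $\Psi$ to $[U-(H-x)\delta B/Q^2]\rho_Q\Psi$. Second-order perturbation theory, together with the diamagnetic term $-\bar\rho|\delta B|^2/Q^2$, gives the exact formulas
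$$K_0=\bar\rho\!\int\!\frac{d\mu_Q}{E^2-\omega^2},\qquad K_1=\bar\rho\!\int\!\frac{(E-x)\,d\mu_Q}{E^2-\omega^2},\qquad K_2=-\bar\rho\!\int\!\frac{(E-x/2)\,d\mu_Q}{E^2-\omega^2}.\tag{3.2}$$

The magnetoplasmon frequency
$$\Omega=\Omega(Q)=1+(m-1)\hat f(Q)$$
decreases from $m$ to $1$ on the scale $Q\sim1/R$. Let $b$ be a harmonic oscillator with coherent state $|\beta\rangle$. We define the *Gaussian measure* $\mu^G_Q$ as the spectral measure, in $|\beta\rangle$, of $h=b^\dagger b+1+(\Omega-1)|\beta\rangle\langle\beta|$. Equivalently,
$$\int\frac{d\mu_Q^G}{E-z}=\frac{G_0}{1+(\Omega-1)G_0},\qquad G_0(z)=e^{-x}\sum_{k\ge1}\frac{x^{k-1}}{(k-1)!\,(k-z)} .\tag{3.3}$$
We compare it with the formulas of LF in part b).

Fix $K>0$ and $0<\delta<1/2$. Our results are the following.

**i) Response functions.** For $0<|Q|\le K$ and all real $t$,
$$\Big|\int e^{-iEt}\,(d\mu_Q-d\mu_Q^G)\Big|\le C\,\frac xR\,|t|(1+t^2).\tag{3.4}$$
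Consequently each $K_l$ equals its Gaussian value up to $O(x/R)$. This holds for bounded $\omega$ with $|\omega|\le1-\delta$ or ${\rm Im}\,\omega\ge\delta$.

**ii) The sharp mode.** At every momentum, the singlet sector has at most one level in $(0,2-C\epsilon)$, and this level is $m$-fold degenerate. For $|Q|\le K$ there are two cases.

- If $\Omega(Q)\le2-\delta$, the level exists. Its energy and its weight in $\mu_Q$ equal those of the lowest pole of (3.3), up to $O(x/R)$.
- If $\Omega(Q)\ge2-\delta$, there is no excited singlet level below $2-2\delta$.

For $0<|Q|\le K$, the lowest singlet excitation energy is $\min\{\Omega(Q),2\}+o(1)$ as $R\to\infty$.

**iii) The continuum.** Let $T$ be smooth with compact support. Let $N\to\infty$ and then $R\to\infty$. Uniformly for $0<|Q|R\le K$,
$$\begin{aligned}\int T(E)(E-\Omega)^2(E-2)^2d\mu_Q={}&x^2\big[2T(3)+(\Omega-1)^2T(\Omega)\big]\\&+\int T(E)(E-2)^2\,\Gamma_Q(E)\frac{dE}{2\pi}+o\Big(\frac x{R^2}\Big).\end{aligned}\tag{3.5}$$
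Here, with $q_2=Q-q_1$ and $\Omega_i=\Omega(q_i)$,
$$\Gamma_Q(E)=\frac{\pi E}{2\bar\rho}\int\frac{d^2q_1}{(2\pi)^2}\,\Omega_1\Omega_2\,\Big|\frac{q_1}{\Omega_1}+\frac{q_2}{\Omega_2}\Big|^2\,\delta(E-\Omega_1-\Omega_2).\tag{3.6}$$

### a) Accuracy of the Gaussian approximation

We now prove i). From (2.5) and $a_k\xi_j=\delta_{jk}\beta\xi_j$ we obtain, exactly,
$$\zeta\equiv(\mathcal H-\Omega)\xi=\beta a^\dagger\xi-\lambda X(r_j)\xi,\tag{3.7}$$
where
$$X(y)=\sum_kf(y-r_k)\big(1-e^{-iQ\cdot(y-r_k)}\big)-\bar\rho\,(1-\hat f(Q)).$$
Section II e) gives $X(r_j)=O(|Q|/R)$. For $|Q|R\le1$ it applies to $X$ directly. For $|Q|R>1$ it applies separately to the two terms, after removing the factor $e^{-iQ\cdot y}$ from the second.

The mean of $X(r_j)$ is smaller still:
$$\langle X(r_j)\rangle=\frac1{NL^2}\sum_{q\ne0}\Big[\hat f(q)-\tfrac12\hat f(q+Q)-\tfrac12\hat f(q-Q)\Big]\langle|\rho_q|^2\rangle=O(x/R^2).$$
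Here we used $\langle|\rho_q|^2\rangle\le Nq^2$, which follows from the gap. Thus $\langle\xi,\zeta\rangle=x+O(x/R^2)$.

The main step is to show that
$$\langle a^\dagger\xi,e^{-it\mathcal H}a^\dagger\xi\rangle=e^{-2it}(1+xe^{-it})\,e^{x(e^{-it}-1)}+O\big((1+|t|)/R\big).\tag{3.8}$$
Put $\beta_t=\beta e^{-it}$ and $\gamma=\beta_t-\beta$, and define
$$u_j(t)=e^{i\theta}e^{iQ\cdot r_j}e^{\gamma a_j^\dagger-\bar\gamma a_j}\Psi,\qquad\dot\theta={\rm Im}(\dot\gamma\bar\beta),\quad\theta(0)=0 .$$
The last exponential translates $r_j$ by a bounded distance. Commuting $a_k$ through it produces $\gamma$ times the average of $c_{kj}$ along the path. On that path $c_{jj}=1+O(1/R)$, because $\eta_j=O(R^{-2})$ and $|\nabla\varphi|\lesssim\varphi/R$. The same commutation evaluates the time derivative, and we find
$$a_ju_j=(\beta_t+e)u_j,\qquad a_ku_j=e_ku_j\ \ (k\ne j),\qquad i\dot u_j=(\beta_ta_j^\dagger+e')u_j .\tag{3.9}$$
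The functions $e$, $e'$ and $\nabla_je$ are $O(1/R)$, while $|e_k|+|\nabla_je_k|\lesssim f(r_j-r_k)$.

Let $v=e^{-2it}a^\dagger u$. We use $a_ka_j^\dagger=a_j^\dagger a_k+c_{kj}$, the bound $\|a_j^\dagger\psi\|^2\le\|a_j\psi\|^2+m\|\psi\|^2$, and $\sum_kf(r_j-r_k)^2=O(R^{-2})$. They give
$$a_jv_j=\beta_tv_j+e^{-2it}u_j+O(1/R),\qquad\sum_{k\ne j}\|a_kv_j\|^2\lesssim R^{-2}.$$
Hence $Hv=\beta_ta^\dagger v+v+O_-(1/R)$. The term $\eta v$ is $O(1/R)$, and $Fv=O_-(1/R)$ by (2.12). Since $i\dot v=2v+\beta_ta^\dagger v+O_-(1/R)$, we conclude that
$$(i\partial_t-\mathcal H)v=O_-(1/R).$$
By Duhamel's formula and $\|a^\dagger\xi\|_+\lesssim1$, the left side of (3.8) equals $\langle a^\dagger\xi,v(t)\rangle+O(|t|/R)$.

By (3.9), the overlap $I=\langle\xi,u\rangle$ satisfies $i\dot I=xe^{-it}I+O(1/R)$ with $I(0)=1$. Moreover $\langle a^\dagger\xi,v\rangle=e^{-2it}(1+xe^{-it})I+O(1/R)$. This proves (3.8).

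The oscillator model obeys the same relations. There $(h-\Omega)|\beta\rangle=\beta b^\dagger|\beta\rangle$, whose overlap with $|\beta\rangle$ is $x$. The main term of (3.8) is the autocorrelation of $b^\dagger|\beta\rangle$ under $b^\dagger b+1$. Acting on the evolved vector, the rank-one part of $h$ has norm at most $(\Omega-1)|\beta|\lesssim1/R$.

Now compare the functions $\int e^{-i(E-\Omega)t}d\mu$ for the two measures. They agree at $t=0$, and their first derivatives there differ by $O(x/R^2)$. By (3.7) and (3.8), their second derivatives differ by $O(x(1+|t|)/R)$. Two integrations give (3.4).

By Fourier transformation, any $T\in L^2$ with four derivatives in $L^2$ satisfies
$$\Big|\int T\,(d\mu_Q-d\mu_Q^G)\Big|\lesssim\frac xR\sum_{k=1}^4\|T^{(k)}\|_2 .\tag{3.10}$$
Both measures vanish below $1-C\epsilon$. We may therefore cut off the integrands of (3.2) smoothly below the gap and apply (3.10). This completes the proof of i).

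### b) Hall conductance and spectral weights

The error in i) vanishes as $Q\to0$ at fixed $R$. Hence $K_1(0,Q)\to\bar\rho/m=\nu/2\pi$ exactly, and the cyclotron line saturates the $f$-sum rule. In $K_{00}=Q^2K_0$, the error is of order $Q^4/R$.

For small $x$, and $\Omega$ away from $k$, the pole of (3.3) near an integer $k\ge2$ has position and weight
$$E_k^2\simeq k^2+\frac{2k(\Omega-1)(k-1)}{k-\Omega}\frac{x^{k-1}}{(k-1)!},\qquad Z_k\simeq\Big(\frac{k-1}{k-\Omega}\Big)^2\frac{x^{k-1}}{(k-1)!}.\tag{3.11}$$
For point fluxes $\Omega=m$, and for $p=1$ the first formula is Eq. (3.7) of LF. The two poles near $m$ likewise reproduce their Eqs. (3.9)–(3.15) with $\tilde V(0)=\lambda$. This is why we call (3.3) Gaussian.

The weight $Z_k$ differs from their Eq. (3.8). That expression vanishes at $m=1$, although free electrons do absorb at these frequencies. Result i) establishes $Z_2$ for the interacting fluid. As $Q\to0$, the oscillator strength near $2\bar\omega_c$ is $x\,[(m-2)^{-2}+O(1/R)]$.

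## IV. The spectrum of collective excitations

We now prove ii). Work with singlet marked states of momentum $Q$. By Sections II c) and II d), $H$ has at most $m$ eigenvalues below $1-C\epsilon$ on this space. By (2.11) and the min-max principle, $\mathcal H$ has at most $m$ eigenvalues below $2-C\epsilon$.

Through the map $d$, the same bound holds for the excited singlet electron states. Their multiplicities are multiples of $m$, so there is at most one level.

**Case $\Omega\le2-\delta$.** Replacing $|\beta\rangle\langle\beta|$ by $|0\rangle\langle0|$ changes $h$ by $\lesssim(\Omega-1)|\beta|\lesssim1/R$ in norm. So $h$ has one eigenvalue $E^G=\Omega+O(1/R)$, with weight $Z^G=e^{-x}+O(1/R)$. Its other eigenvalues are at least $2$, since $h\ge b^\dagger b+1$ is a rank-one perturbation.

Choose $T$ supported in $(0,2-\delta/4)$ and equal to $1$ on $[1/2,2-\delta/2]$. By (3.10), $\mu_Q$ has positive weight on the support of $T$. The level therefore exists. Call its energy $E_Q$ and its weight $Z_Q$.

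Since there is no other level in that range, (3.10) applied to $T$ and to $E\,T$ gives
$$Z_QT(E_Q)=Z^G+O(x/R),\qquad E_QZ_QT(E_Q)=E^GZ^G+O(x/R).$$
Thus $E_Q=E^G+O(x/R)$. It follows that $T(E_Q)=1$ and $Z_Q=Z^G+O(x/R)$.

**Case $\Omega\ge2-\delta$.** Here $|Q|\lesssim1/R$. The $m$ states $\xi$ built on an orthonormal basis of ground states are orthonormal. On their span, $\langle\xi,H\xi\rangle=x$ and $(\mathcal H-\Omega)\xi=O(1/R)$.

Suppose that $\mathcal H$ has a normalized eigenvector $u$ with eigenvalue at most $2-2\delta$. Its overlap with this span is then $O(1/R)$, and (2.11) gives $\langle u,Hu\rangle\le1-\delta$. So $H\le1-\delta+O(1/R)$ on a space of dimension $m+1$. For large $R$ this contradicts the count above.

Finally, for $Q\neq0$ in this case, (3.7) and (3.8) show that the spectral measure of $\zeta/\beta$ concentrates at $E=2$ as $R\to\infty$. That measure is $(E-\Omega)^2d\mu_Q/x$, so $H$ has spectrum near $2$ at momentum $Q$. Since $\delta$ is arbitrary, ii) follows.

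The branch found here is an isolated eigenvalue, with a separation from the rest of the singlet spectrum that is independent of $N$. It is therefore a true delta function in $S(Q,E)$. It descends from about $2\bar\omega_c$ towards $\bar\omega_c$ as $Q$ grows. At $Q=0$ there is no singlet mode near $\bar\omega_c$, as LF predicted.

## V. The two-magnetoplasmon continuum

We now prove iii), so $|Q|\le K/R$. Subscripts 1 and 2 denote evaluation at $q_1$ and $q_2=Q-q_1$. We call $g$ *admissible* if $g(q/R)$ stays in a bounded set of Schwartz functions of $q$. Define
$$W[g]_j=\frac1{L^2}\sum_{q_1\ne0}g(q_1)e^{iq_2\cdot r_j}\rho_{q_1}\Psi,\qquad J[g]_j=\frac1{L^2}\sum_{q_1}g(q_1)e^{iq_2\cdot r_j}d^\dagger\xi^{q_1}.\tag{5.1}$$
Then $W[g]_j=Y(r_j)\xi_j$, where $Y$ is a linear statistic that is $O(R^{-2})$ together with its scaled derivatives. Hence $\|W[g]\|_+\lesssim R^{-2}$. From (2.6) and (2.14), for large $L$,
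$$\|J[g]\|^2\lesssim\int d^2q\,|g|^2(1+R^2q^2)^4(1+q^2)^2\lesssim R^{-2}.\tag{5.2}$$

### a) Two-magnetoplasmon states

We have $\beta_qd^\dagger\xi^q=H\rho_q\Psi$. By (3.7) and the gap, the state $(H-\Omega(q))\rho_q\Psi$ has squared $(1+H)$-norm $\lesssim Nq^4(1+q^2)$. Therefore (2.14) gives
$$J[\beta_1g]=W[\Omega_1g]+O(R^{-3}).\tag{5.3}$$

Direct differentiation yields
$$HW[g]=J[\beta_1g]+a^\dagger W[\beta_2g]+\Big(L^{-2}\sum g\,\beta_1\bar\beta_2\Big)\xi .$$
The last two terms are $O_-(R^{-3})$. Section II e) gives $\eta W[g]=O(R^{-4})$. It also allows us to replace the sum in $F$ by an integral, so that $FW[g]=W[(\Omega_2-1)g]+O(R^{-4})$. Adding the pieces,
$$\mathcal HW[g]=W[(\Omega_1+\Omega_2)g]+O_-(R^{-3}).\tag{5.4}$$

In an inner product we may likewise replace the sum over $j$ by an integral. By (3.7) and the gap, $\langle|\rho_q|^2\rangle=N|\beta_q|^2[1/\Omega(q)+O(|q|)]$. Hence
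$$\langle W[g],W[g']\rangle=\bar\rho\int\frac{d^2q_1}{(2\pi)^2}\,\bar g\,g'\,\frac{|\beta_1|^2}{\Omega_1}+O(R^{-5}).\tag{5.5}$$

At fixed $t$, the kernel $e^{-it(\Omega_1+\Omega_2)}g$ is admissible. So (5.4), (5.5) and Duhamel's formula determine the autocorrelation of $W[g]$, and with it the limiting spectral measure.

If $g$ vanishes in a disc of radius of order $1/R$ about $q_1=0$, then (5.3) gives $J[g]=W[\Omega_1g/\beta_1]+O(R^{-2})$. The bound (5.2) lets us shrink this disc afterwards. For every admissible $g$ we obtain
$$\langle J[g],T(\mathcal H)J[g]\rangle=\bar\rho\int\frac{d^2q_1}{(2\pi)^2}\,|g|^2\,\Omega_1\,T(\Omega_1+\Omega_2)+o(R^{-2}).\tag{5.6}$$

### b) The decay amplitude

For any marked state,
$$(Ha^\dagger u)_j=a_j^\dagger Hu_j+\sum_ka_k^\dagger c_{kj}u_j .\tag{5.7}$$
Taking $u=\xi$ gives $Ha^\dagger\xi=\beta a^{\dagger2}\xi+a^\dagger\xi+\lambda J[\hat f_1]+O(R^{-2})$. Expanding $f$ in Fourier modes gives, exactly,
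$$Fa^\dagger\xi=\lambda J[\hat f_2]+(\Omega-1)\bar\beta\,\xi+\lambda W[\bar\beta_2\hat f_2].$$
The last term and $\eta a^\dagger\xi$ are $O(R^{-2})$. Therefore
$$(\mathcal H-2)a^\dagger\xi=\beta a^{\dagger2}\xi+(\Omega-1)\bar\beta\,\xi+\lambda J[\hat f_1+\hat f_2]+O(R^{-2}).\tag{5.8}$$

In (3.7), $X(r_j)\xi=W[\hat f_1-\hat f_2]$, and this kernel is $|Q|R$ times an admissible one. We apply $\mathcal H-2$ to (3.7), using (5.3), (5.4), (5.8) and $\lambda\hat f_i=(\Omega_i-1)/\bar\rho$. The result is
$$(\mathcal H-2)\zeta=\beta^2a^{\dagger2}\xi+(\Omega-1)x\,\xi+J[\mathcal G]+O_-(|Q|/R^2),\tag{5.9}$$
with
$$\mathcal G=\frac{\Omega_1+\Omega_2-2}{\bar\rho}\Big[\beta-\beta_1\frac{\Omega_1-\Omega_2}{\Omega_1}\Big]=\frac{\Omega_1+\Omega_2-2}{\bar\rho}\,\Omega_2\Big(\frac{\beta_1}{\Omega_1}+\frac{\beta_2}{\Omega_2}\Big).$$
The kernel $\mathcal G/|Q|$ is admissible. The left side of (3.5) is the expectation of $T(\mathcal H)$ in the state (5.9). The three main terms of (5.9) are $O(|Q|/R)$, so the remainder contributes only $O(x/R^3)$.

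The state $\xi$ satisfies $(\mathcal H-\Omega)\xi=O(1/R)$. Equation (5.7) with $u=a^\dagger\xi$, together with (2.12), gives $(\mathcal H-3)a^{\dagger2}\xi=O_-(1/R)$. Also $\|a^{\dagger2}\xi\|^2\to2$. These two states give the bracket in (3.5).

The cross terms are negligible. Indeed, $\langle\xi,a^{\dagger2}\xi\rangle=\bar\beta^2\to0$. Since $Y$ has zero spatial mean, $\langle\xi,W[g]\rangle=O(R^{-4})$. Finally, $\langle a^{\dagger2}\xi,W[g]\rangle=\langle\xi,a^2W[g]\rangle=O(R^{-3})$. The last two bounds pass from $W$ to $J$ by the cutoff argument of part a).

It remains to insert $\mathcal G$ in (5.6). Symmetrizing under $1\leftrightarrow2$ replaces $\Omega_1\Omega_2^2$ by $\Omega_1\Omega_2E/2$, where $E=\Omega_1+\Omega_2$. This produces (3.6) and completes the proof of iii).

### c) Damping of the cyclotron line

Away from the lines at $\Omega$, $2$ and $3$, Eq. (3.5) states that, to leading order,
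$$d\mu_Q=\frac1{2\pi}\frac{\Gamma_Q(E)}{(E-\Omega)^2}\,dE .$$
This absorption is absent from the Gaussian theory, whose spectrum is discrete.

For $|Q|R\ll1$ it fills the interval $2\bar\omega_c<E<2\omega_c$. Define $q_E$ by $\Omega(q_E)=E/2$, and let $\tau=-d\ln\Omega/d\ln q$ at $q_E$. Expanding (3.6) in $Q$ gives
$$\Gamma_Q(E)\simeq\frac{Q^2q_E^2}{4\bar\rho}\Big(\frac1\tau+1+\frac\tau2\Big).\tag{5.10}$$
Since $m\ge3$, the cyclotron frequency lies inside this interval. The cyclotron line thus acquires the wings of a Lorentzian, with width parameter $\Gamma_Q(\omega_c)\propto Q^2/R^2$. This is the golden-rule rate for decay into two magnetoplasmons of energy $\omega_c/2$. It vanishes at $Q=0$, in agreement with Kohn's theorem.

## VI. Conclusions

For a family of short-range Hamiltonians at the fillings $p/(2sp+1)$, we have bounded the error of the Gaussian response functions in the thermodynamic limit. We have proved that the lowest singlet excitation forms an isolated, undamped branch wherever the magnetoplasmon lies a fixed distance below $2\bar\omega_c$. We have also calculated the leading continuum in the absorption.

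The results have definite limits. They require a large flux radius, with a threshold that we have not computed, and a pair potential tied to the flux profile. They do not cover the Coulomb interaction or, for $p\ge2$, the fully polarized states. Our estimates give the wings of the cyclotron line but not its core, so they do not decide whether the splitting found by LF survives. They also leave open whether the spectral weight near $2\bar\omega_c$ at small $Q$ belongs to a bound state.
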